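# Normalized solutions of the quadratic–cubic Schrödinger system: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Wei, Yang and Zhen state that a Schrödinger system with quadratic and cubic interactions in $\mathbb R^3$ has two positive solutions of prescribed masses whenever the quadratic coupling is small. We obtain both solutions by direct minimization on a convex set. The second solution needs a strict energy inequality, which their paper claims always holds. It does not: we give admissible parameters with exactly one positive solution up to translation. We prove the other assertions of their theorem with no added hypothesis.

## 1. Introduction

Let $\mu_1,\mu_2,\rho,b_1,b_2>0$. We seek real pairs $z=(u,v)\in H=H^1(\mathbb R^N)^2$ and $\lambda_1,\lambda_2\in\mathbb R$ with

$$
\begin{cases}
-\Delta u+\lambda_1u=\beta uv+\mu_1u^3+\rho v^2u,\\
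-\Delta v+\lambda_2v=\frac\beta2u^2+\mu_2v^3+\rho u^2v,\\
\|u\|_2=b_1,\quad \|v\|_2=b_2 .
\end{cases}\tag{P}
$$

Unless stated otherwise, $N=3$. The energy is $J=J_\beta=\frac12K-\frac14Q-\frac\beta2T$, where

$$
K=\int|\nabla u|^2+|\nabla v|^2,\qquad Q=\int\mu_1u^4+\mu_2v^4+2\rho u^2v^2,\qquad T=\int u^2v .
$$

A *ground state* is a solution of (P) of least energy. An *excited state* is a solution of larger energy.

Let $C_p$ be the best Gagliardo–Nirenberg constant in $\|u\|_p\le C_p\|\nabla u\|_2^{\gamma}\|u\|_2^{1-\gamma}$, where $\gamma=\frac{3(p-2)}{2p}$. Put

$$
A=C_4^4\big(\mu_1b_1+\mu_2b_2+\rho\sqrt{b_1b_2}\big),\qquad B=\tfrac13C_3^3\big(2b_1^{3/2}+b_2^{3/2}\big),\qquad R=\frac2{3A}.
$$

### Previous results

The main theorem of Luo, Wei, Yang and Zhen [1, Theorem 1.3] assumes $0<3\beta B\sqrt A<2\sqrt6/3$, that is,

$$
0<\beta B<\tfrac23\sqrt R. \tag{H}
$$

It makes three assertions.

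1. There is a positive ground state, whose energy and gradient norm tend to $0$ as $\beta\to0$.
2. There is a positive excited state.
3. For $\rho$ above some $\rho_2$, the excited states converge in $H$, as $\beta\to0$, to a ground state of the problem with $\beta=0$.

The argument in [1], the only one I know, has fourteen lemmas and follows Soave [2]. It uses a decomposition of the Pohozaev manifold, Ekeland's principle, Ghoussoub's minimax theorem and an analysis of Palais–Smale sequences.

For $\beta=0$, existence results are due to Bartsch–Jeanjean–Soave [3], Bartsch–Zhong–Zou [4] and Jeanjean–Zhang–Zhong [5]. The paper [4] also proves nonexistence for certain intermediate $\rho$ and very unequal masses.

The simplest related method I know is that of Bieganowski–Mederski [6] and Mederski–Schino [7], who minimize on the Pohozaev manifold intersected with $L^2$-balls. Their growth hypotheses exclude the quadratic interaction in (P).

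### Results

Define

$$
D=\{z\in H:\|u\|_2\le b_1,\ \|v\|_2\le b_2\},\qquad (t\star z)(x)=t^{N/2}z(tx),
$$

$$
M_\beta(z)=\sup_{t>0}J_\beta(t\star z),\qquad m_\beta=\inf_{D\setminus\{0\}}M_\beta .
$$

Let $U$ be the positive radial $H^1$ solution of $-\Delta U+U=U^3$. Let $V_i=\sqrt{\lambda/\mu_i}\,U(\sqrt\lambda\,\cdot)$, with $\lambda$ chosen so that $\|V_i\|_2=b_i$. Set

$$
e_i=\frac{8}{27C_4^8\mu_i^2b_i^2},\qquad
\tau=\inf_{\phi\in H^1\setminus\{0\}}\frac{\int|\nabla\phi|^2}{\int U^2\phi^2}=\inf_{\phi\in H^1\setminus\{0\}}\frac{\int|\nabla\phi|^2}{\mu_i\int V_i^2\phi^2}.
$$

Here $e_i$ is the energy of the scalar soliton $V_i$, and $\tau$ is the constant of [4]. Taking $\phi=U$ gives $\tau\le\frac34$.

**Theorem A.** Assume (H).

1. (P) has a positive radial ground state $\hat z_\beta$, with $J(\hat z_\beta)<0$ and $K(\hat z_\beta)<(3\beta B/2)^4$. Both quantities tend to $0$ as $\beta\to0$.
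2. (P) has a positive radial excited state, of energy $m_\beta>0$, provided that
$$m_\beta<e_2. \tag{S}$$
Condition (S) holds in each of the following cases:
   - (a) $\mu_1b_1\ge\mu_2b_2$, with any $\rho>0$;
   - (b) $\int|\nabla\phi|^2<\int(\rho V_2^2+\beta V_2)\phi^2$ for some $\phi\in H^1$, for instance if $\rho>\tau\mu_2$.
3. If $\rho>\rho_2:=\tau\max\{\mu_1,\mu_2\}$, there are positive excited states $\tilde z_\beta$ that converge in $H$, as $\beta\to0$, to a positive ground state for $\beta=0$.

**Theorem B.** Let $\mu_2=1$, $b_1=\sqrt2$ and $b_2=1$. There is $\varepsilon_0>0$ such that, whenever $0<\beta,\ \rho,\ \mu_1/\rho<\varepsilon_0$, condition (H) holds and (P) has exactly one positive solution up to translation.

**Thus assertion 2 of [1, Theorem 1.3] is false as stated.** Theorem A is that theorem with (S) added to this one assertion. (The energy limit written $0^+$ in [1] should also read $0^-$.)

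The error is in [1, Lemma 4.11], whose conclusion implies (S). Its test function gains energy of order $e^{(3-2m)t}$, where $m<\frac12$ and $t\to-\infty$. The kinetic cost, of the larger order $e^{2t}$, is dropped. Theorem A covers every choice of parameters for which the conclusion of that lemma is true.

The new contributions are Theorem B, the explicit ranges in Theorem A, and the short proof in Section 2. That proof uses no constraint manifold, minimax theorem or Palais–Smale sequence.

Several ideas are borrowed. The use of balls comes from [6, 7], and the use of superharmonicity from Ikoma [8]. The functional $M_\beta$ is an inhomogeneous version of Weinstein's quotient [9], and such functionals appear in [10]. Comparison with the scalar levels is standard [3, 5].

### Standard tools

The following hold for $N\le3$; see [9, 11, 12]. Call a pair *symmetric* if both components are nonnegative, radial and nonincreasing.

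- **Rearrangement.** The componentwise Schwarz rearrangement $z^*$ preserves the masses, does not increase $K$, and does not decrease $Q$ or $T$.
- **Compactness.** Bounded symmetric sequences in $H$ are precompact in $L^3\cap L^4$. So $Q$ and $T$ pass to their weak limits.
- **Liouville property.** No positive superharmonic function lies in $L^2$. Indeed, it is constant if $N\le2$, and at least $c/|x|$ near infinity if $N=3$.
- **Optimizers.** $U$ attains the Gagliardo–Nirenberg constant for $p=4$.
- **Pohozaev identity.** Solutions of (P) are smooth, tend to $0$ at infinity, and satisfy $K=\frac N4(Q+\beta T)$.

For $N=3$, the last identity and the equations tested with $(u,v)$ give

$$
K=\tfrac34(Q+\beta T),\qquad J=\tfrac16K-\tfrac\beta4T,\qquad \lambda_1b_1^2+\lambda_2b_2^2=\tfrac13K+\tfrac\beta2T\le K. \tag{1}
$$

## 2. Proof of Theorem A

**Lemma 1.** Let $N\le3$ and $\beta\ge0$. Let $z=(u,v)\in D$ be nonnegative, with $dJ(z)[y-z]\ge0$ for all $y\in D$. Suppose that $u\ne0$, and that $\beta>0$ or $v\ne0$. Then $z$ is a positive solution of (P), and $\lambda_1,\lambda_2>0$.

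*Proof.* If $\|u\|_2<b_1$, then $\partial_uJ(z)=0$. If $\|u\|_2=b_1$, then $\partial_uJ(z)[\phi]\ge0$ whenever $\int u\phi<0$, so $\partial_uJ(z)=-\lambda_1u$ with $\lambda_1\ge0$. The same applies to $v$. Hence both differential equations hold with $\lambda_i\ge0$, and $\lambda_i=0$ unless the $i$-th component has norm $b_i$.

If $\beta>0$, the second equation and $u\neq0$ force $v\ne0$. The strong maximum principle gives $u,v>0$. The Liouville property excludes $\lambda_i=0$, so both mass constraints hold. ∎

By the Hölder, Young and Gagliardo–Nirenberg inequalities, $Q\le AK^{3/2}$ and $|T|\le BK^{3/4}$ on $D$. Therefore

$$
J\ge\tfrac13K-\tfrac\beta2T\ge\tfrac13K-\tfrac{\beta B}2K^{3/4}\qquad\text{on }D\cap\{K\le R^2\}. \tag{2}
$$

At $K=R^2$ the right side equals $\delta_\beta:=\frac13R^2-\frac12\beta BR^{3/2}$, which is positive by (H). Also,

$$
J(t\star z)=\tfrac12t^2K(z)-\tfrac14t^3Q(z)-\tfrac\beta2t^{3/2}T(z). \tag{3}
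$$

### 2.1. The ground state

Minimize $J$ on $D\cap\{K\le R^2\}$. The infimum is negative, by (3) with $T(z)>0$ and $t$ small. Rearrangement and compactness give a symmetric minimizer $\hat z$.

Since $J(\hat z)<0$, inequality (2) yields $T(\hat z)>0$ and $K(\hat z)<(3\beta B/2)^4<R^2$. So $\hat z$ is a local minimizer on $D$ with nonzero first component. By Lemma 1 it is a positive solution.

By (1) and (H), any solution with $K>R^2$ has
$$J\ge K^{3/4}\big(\tfrac16\sqrt R-\tfrac14\beta B\big)>0.$$
Hence $\hat z$ is a ground state. Finally, (2) gives $J(\hat z)\to0$ as $\beta\to0$.

### 2.2. The excited state

Here we also allow $\beta=0$, and we write $M=M_\beta$.

**The derivative of $M$.** Let $z\in D\setminus\{0\}$. The function $f(t)=J(t\star z)$ vanishes at $0$, tends to $-\infty$, and is at least $\delta_\beta$ at $t=R/\sqrt{K(z)}$. In particular $m_\beta\ge\delta_\beta>0$.

The function
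$$g(t)=t^{-1/2}f'(t)=Kt^{1/2}-\tfrac34Qt^{3/2}-\tfrac34\beta T$$
is strictly concave. So $f$ is maximal exactly at the right endpoint $t(z)$ of the interval $\{g>0\}$, and $g'(t(z))<0$. By the implicit function theorem, $M$ is a smooth function of the three numbers $K,Q,T$. Since $f'(t(z))=0$,

$$
dM=\tfrac12dK-\tfrac14dQ-\tfrac\beta2dT=dJ\qquad\text{wherever }t(z)=1. \tag{4}
$$

If $\beta T=0$, then $t(z)=4K/(3Q)$ and $M=8K^3/(27Q^2)$. The Gagliardo–Nirenberg inequality therefore gives

$$
M(u,0)\ge e_1,\qquad M(0,v)\ge e_2\qquad\text{on }D\setminus\{0\}. \tag{5}
$$

Equality holds at $(V_1,0)$ and $(0,V_2)$ respectively, and $t(z)=1$ at both points.

**The infimum $m_\beta$ is attained.** Rearrangement does not increase $M$, and dilation preserves it. So there is a symmetric minimizing sequence with $K(z_n)=1$ and $z_n\rightharpoonup z\in D$. For each $t>0$,

$$
J(t\star z)\le\lim_n J(t\star z_n)\le m_\beta .
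$$

If $z=0$, the limit equals $t^2/2$, which is absurd for large $t$. So $z\ne0$ and $M(z)=m_\beta$.

Dilate $z$ so that $t(z)=1$. By (4) and the convexity of $D$, it satisfies the variational inequality of Lemma 1. Under (S), (5) gives $u\ne0$. For $\beta>0$, Lemma 1 now shows that $z$ is a positive solution. Its energy is $m_\beta>0$, so it is an excited state.

**Case (a).** For $\beta>0$, the pair $(V_1,0)$ cannot minimize $M$, since (4) and Lemma 1 would make its second component positive. Hence $m_\beta<e_1\le e_2$.

**Case (b).** For small $s\neq0$ we have $(s\phi,V_2)\in D$, and (4) gives

$$
M(s\phi,V_2)=e_2+\frac{s^2}2\int\Big(|\nabla\phi|^2-(\rho V_2^2+\beta V_2)\phi^2\Big)+O(s^4)<e_2 .
$$

### 2.3. The limit $\beta\to0$

Let $\rho>\rho_2$. Case (b) with $\beta=0$, applied to each component in turn, gives $m_0<\min\{e_1,e_2\}$.

Let $\beta_n\downarrow0$, and let $z_n$ be the solutions found in §2.2. Testing with a nonnegative minimizer of $M_0$ shows that $m_{\beta_n}\le m_0$. By (1) and $T\le BK^{3/4}$, the sequence is bounded. Along a subsequence $z_n\rightharpoonup z_0$, and (1) gives

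$$
K(z_n)\to\tfrac34Q(z_0),\qquad m_{\beta_n}\to\tfrac18Q(z_0).
$$

Since $m_{\beta_n}\ge\delta_{\beta_n}\to R^2/3$, we have $z_0\ne0$. By weak lower semicontinuity of $K$,

$$
m_0\le M_0(z_0)=\frac{8K(z_0)^3}{27Q(z_0)^2}\le\tfrac18Q(z_0)\le m_0 .
$$

Equality holds throughout. So $K(z_n)\to K(z_0)$, $t(z_0)=1$, and $z_0$ minimizes $M_0$.

Both components of $z_0$ are nonzero by (5). By Lemma 1, $z_0$ is a positive solution for $\beta=0$. It has the full masses, so $z_n\to z_0$ in $H$. It is a ground state because every solution $y$ for $\beta=0$ has $t(y)=1$ by (1), and hence $J_0(y)=M_0(y)\ge m_0$.

This proves convergence along subsequences, which is the sense intended in the outline of proof in [1].

**A convergent family.** For completeness we also remove the subsequence. Write (P) as $F=0$, where

$$
F:H_{\rm rad}\times\mathbb R^2\to H_{\rm rad}^*\times\mathbb R^2
$$

is polynomial in $(z,\lambda)$ and in the coefficients. When $\lambda_1,\lambda_2>0$, its derivative in $(z,\lambda)$ is a compact perturbation of an isomorphism.

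By Lyapunov–Schmidt reduction, the solutions $(\beta,z,\lambda)$ near the limit point form a finite-dimensional real-analytic set. The multipliers of $z_n$ converge, as one sees by testing the equations. So the part of this set where $\beta>0$ accumulates at the limit point.

The curve selection lemma [13] says that a point in the closure of a semianalytic set is the endpoint of an analytic arc otherwise contained in that set. We obtain an analytic arc of solutions with $z(0)=z_0$, $\beta(0)=0$, and $\beta(s)>0$ for $s>0$. By analyticity $\beta(s)$ is strictly increasing for small $s\geq 0$, so we can parametrize the arc by $\beta$.

These solutions are positive for small $\beta$. Indeed, let $y$ be the negative part of either component. Testing its equation gives

$$
c\|y\|_4^2\le\|\nabla y\|_2^2+\lambda_i\|y\|_2^2\le\|W\|_{L^2(\{y>0\})}\|y\|_4^2,
$$

where $W=\mu_1u^2+\rho v^2+\beta v$ or $W=\mu_2v^2+\rho u^2$. As $\beta\to0$, $W$ converges in $L^2$. The indicator of $\{y>0\}$ tends to zero locally in measure, because $z_0$ is positive. Thus $\|W\|_{L^2(\{y>0\})}\to0$, which forces $y=0$. The strong maximum principle gives positivity.

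The energies tend to $m_0>0$, so these solutions are excited states. ∎

**Remark.** If a positive pair attains $m_\beta$, increasing $\rho$ strictly lowers its value of $M$. Since always $m_\beta\le e_2$, condition (S) then holds for every larger admissible $\rho$. So, with the other parameters fixed and apart from at most one value of $\rho$, (S) is also necessary for a positive minimizer of $M$ to exist. I do not claim that it is necessary for excited states of other kinds.

## 3. Proof of Theorem B

We use two more published results.

- **Symmetry** [14]. Consider a cooperative system $\Delta z+f(z)=0$ of two equations, with $f\in C^1$, $f(0)=0$, and $Df(0)$ diagonal with negative diagonal entries. Each component of a positive classical solution that tends to $0$ at infinity is radial and strictly decreasing about some point.
- **Scalar uniqueness** [15, 16]. The equation $-\Delta w+w=w^2$ has a unique positive radial solution in $H^1(\mathbb R^3)$, and $-\Delta+1-2w$ has trivial radial kernel.

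A positive solution of (P) has $\lambda_1,\lambda_2>0$ by the Liouville property, so the symmetry theorem applies. The two centres coincide, because the first equation expresses $\beta v+\rho v^2$ in terms of $u$. We may therefore assume that all positive solutions are symmetric.

**Lemma 2.** Let $y>0$ be smooth and radial, with $-\Delta y+\lambda y\ge Wy$ in $\mathbb R^3$. Suppose that $\lambda>0$ and that $W\ge0$ is bounded, radial and nonincreasing. Then:

- (i) $\int W\phi^2\le\int|\nabla\phi|^2+\lambda\phi^2$ for all $\phi\in H^1$;
- (ii) $W(r)\le\lambda+\pi^2/r^2$;
- (iii) $re^{\sqrt\lambda r}y(r)$ is nondecreasing.

*Proof.* For (i), multiply by $\phi^2/y$ with $\phi\in C_c^\infty$, use $\nabla y\cdot\nabla(\phi^2/y)\le|\nabla\phi|^2$, and conclude by density. For (ii), take $\phi$ to be the first Dirichlet eigenfunction of the ball of radius $r$. For (iii), compare $y$ outside that ball with the multiple of $e^{-\sqrt\lambda|x|}/|x|$ that has the same boundary value. ∎

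For small $\varepsilon_0$, (H) holds and Theorem A gives a positive solution. To prove uniqueness, take any sequence of parameters with
$$\varepsilon:=\max\{\beta,\rho,\mu_1/\rho\}\to0,$$
and any corresponding positive symmetric solutions. We omit the index and pass to subsequences freely. Constants $c,C>0$ do not depend on the index.

### Step 1: $K\to0$

Suppose instead that $K\ge c$. Then $\beta T\le\beta BK^{3/4}=o(K)$. Put
$$W_1=\mu_1u^2+\rho v^2,\qquad W_2=\rho u^2+v^2,$$
so that $W_1\le\varepsilon W_2$. Lemma 2(i) with $y=v$ and $\phi=u$, together with (1), gives

$$
\int W_1u^2\le\varepsilon\big(\|\nabla u\|_2^2+2\lambda_2\big)\le3\varepsilon K .
$$

The first equation gives

$$
\|\nabla u\|_2^2+2\lambda_1=\int(W_1+\beta v)u^2=o(K). \tag{6}
$$

Also $0\le Q-\int v^4\le2\int W_1u^2=o(K)$. By (1), therefore,
$$\lambda_2=(\tfrac13+o(1))K,\qquad \int v^4=(\tfrac43+o(1))K.$$

*We claim that $K$ is bounded.* Set $L=\sqrt{\lambda_2}$ and $y(x)=v(x/L)/L$. Then $-\Delta y+y\ge y^3$, and

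$$
\int y^2=L,\qquad\int|\nabla y|^2\le(3+o(1))L,\qquad\int y^4=(4+o(1))L .
$$

By Lemma 2(ii), $y^2\le1+\pi^2/r^2$. Testing the differential inequality with a fixed cutoff function then gives $\int_{|x|<\pi}y^3\le C$.

By Lemma 2(iii), $y(s)\ge e^{-\pi}ry(r)/s$ for $r<s<\pi$. Cubing and integrating yields
$$(ry(r))^3\log(\pi/r)\le C.$$
So there is a fixed $r_0\in(0,\pi)$ such that $ry(r)\le\frac14$ for $r\le r_0$.

We split $\int y^4$ at $r_0$ and $\pi$. On the inner ball we use Hardy's inequality $\int y^2/|x|^2\le4\int|\nabla y|^2$. On the annulus $y\le C$, and outside it $y^2\le2$. This gives

$$
(4+o(1))L\le\tfrac14\int|\nabla y|^2+C+2\int y^2\le\big(\tfrac{11}4+o(1)\big)L+C .
$$

Hence $L$ and $K$ are bounded, as claimed.

Now $z$ is bounded in $H$, and $\lambda_2\ge c$. The kernel of $(-\Delta+\lambda_2)^{-1}$ has $L^1$ norm $1/\lambda_2$, so

$$
\|v\|_{3/2}\le\lambda_2^{-1}\big\|W_2v+\tfrac\beta2u^2\big\|_{3/2}\le C .
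$$

Thus $\|W_1+\beta v\|_{3/2}\to0$. By (6) and the Hölder and Sobolev inequalities, $\|\nabla u\|_2^2\le o(1)\|\nabla u\|_2^2$. This is a contradiction.

### Step 2: $K$ is comparable to $\beta^4$

Replacing $z$ by $t^{-1}\star z$ preserves the masses and changes the coefficients of (P) by

$$
(\beta,\mu_1,\mu_2,\rho)\longmapsto(t^{-1/2}\beta,\ t\mu_1,\ t\mu_2,\ t\rho). \tag{7}
$$

First take $t=\sqrt K\to0$, and call the new quadratic coefficient $a=\beta K^{-1/4}$. The rescaled solution has $K=1$, and its cubic coefficients tend to zero. So (1) gives $aT\to\frac43$ and $2\lambda_1+\lambda_2\le1$. Since $T\le B$, we have $a\ge c$.

Lemma 2(ii), applied to the first equation, gives $av(r)\le\lambda_1+\pi^2/r^2$. For $r\le1$, Lemma 2(iii), applied to the second, gives $av(r)\le e\,av(1)/r\le C/r$. Hence $av\le\lambda_1+C/r$ everywhere, and

$$
\tfrac43+o(1)=a\int u^2v\le 2\lambda_1+C\int\frac{u^2}{|x|}\le1+C\int\frac{u^2}{|x|}.
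$$

The last integral passes to weak limits in $H^1$. So every weak limit of $u$ is nonzero.

Testing the second equation with $\chi=e^{-|x|^2}$ gives
$$\frac a2\int u^2\chi\le\int v(-\Delta\chi+\lambda_2\chi)\le C.$$
Therefore $a\le C$.

### Step 3: identification of the limit

Now rescale the original solution by (7) with $t=\beta^2$. The quadratic coefficient becomes $1$, and the cubic coefficients tend to $0$. By Step 2, the solutions and multipliers are bounded, and any weak limit has $u\ne0$. The limit solves

$$
-\Delta u+\lambda_1u=uv,\qquad-\Delta v+\lambda_2v=\tfrac12u^2 . \tag{8}
$$

As in Lemma 1, $u,v>0$ and $\lambda_1,\lambda_2>0$. Test the equations with their solutions and use compactness. This shows that $K+\lambda_1\|u\|_2^2+\lambda_2\|v\|_2^2$ converges to its value at the limit. So the convergence is strong in $H$, and $\|u\|_2^2=2$, $\|v\|_2^2=1$.

We adapt the reduction known for equal frequencies [17]. The function $d=u-\sqrt2v$ satisfies

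$$
\big(-\Delta+\lambda_1+u/\sqrt2\big)d=\sqrt2(\lambda_2-\lambda_1)v .
$$

By the maximum principle, $d$ does not change sign. But $\int d\,(u+\sqrt2v)=2-2=0$. Hence $d=0$ and $\lambda_1=\lambda_2=:\lambda$.

It follows that $v=w_\lambda:=\lambda w(\sqrt\lambda\,\cdot)$. The condition $\|w_\lambda\|_2^2=\sqrt\lambda\,\|w\|_2^2=1$ determines $\lambda$. So every sequence of rescaled solutions, with its multipliers, has the same limit.

### Step 4: the limit is nondegenerate

Let $(\phi,\psi,\ell_1,\ell_2)$ be in the radial kernel of the linearization of (8) and the mass constraints. Then $\int v\phi=\int v\psi=0$, and

$$
(-\Delta+\lambda)\phi+\sqrt2\ell_1v=v\phi+\sqrt2v\psi,\qquad(-\Delta+\lambda)\psi+\ell_2v=\sqrt2v\phi .
$$

The function $h=\phi-\sqrt2\psi$ satisfies
$$(-\Delta+\lambda+v)h=\sqrt2(\ell_2-\ell_1)v,\qquad \int vh=0.$$
Testing with $h$ gives $h=0$, and then $\ell_1=\ell_2=:\ell$.

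Thus $(-\Delta+\lambda-2v)\psi=-\ell v$. Scalar nondegeneracy gives $\psi=\ell\,\partial_\lambda w_\lambda$. Since
$$0=\int v\psi=\tfrac\ell2\,\partial_\lambda\|w_\lambda\|_2^2$$
and this derivative is positive, $\ell=0$. The kernel is trivial.

The derivative of the map $F$ from §2.3 is Fredholm of index zero, so it is invertible at the limit. By the implicit function theorem, for small cubic coefficients there is only one radial solution near the limit.

If Theorem B failed, there would be parameters with $\varepsilon\to0$, each admitting two distinct positive symmetric solutions. By Step 3, both rescaled sequences would converge to that limit. This contradicts local uniqueness. ∎

## 4. Dimensions one and two

Lemma 1 also gives Theorems 1.1 and 1.2 of [1] in full. The remaining theorems of [1] are not considered here. Let $I$ be the infimum of $J$ over pairs with $\|u\|_2=b_1$ and $\|v\|_2=b_2$.

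**Proposition C.**

1. Let $N=1$ and $\beta>0$. Then $I\in(-\infty,0)$ is attained by a positive solution. Every minimizing sequence has a subsequence that converges in $H$, after translations, to a solution.
2. Let $N=2$ and $\max_i(\mu_i+\rho)b_i^2<\|U\|_2^2$. If $\beta>0$, then $I\in(-\infty,0)$ is attained by a positive solution. If $\beta<0$, there is no positive solution.
3. Let $N=2$ and $\mu_1b_1^4+\mu_2b_2^4+2\rho b_1^2b_2^2>(b_1^2+b_2^2)\|U\|_2^2$. Then $I=-\infty$ for every $\beta$.

*Proof.* For $N=2$ we have $\|\nabla U\|_2^2=\|U\|_2^2=\frac12\|U\|_4^4$. In case 3, the pair $z=(b_1U,b_2U)/\|U\|_2$ has $Q>2K$, so $J(t\star z)\to-\infty$ as $t\to\infty$.

In case 2, the sharp Gagliardo–Nirenberg inequality gives $Q\le2\theta K$ on $D$, with $\theta<1$. The identity $K-\frac12Q=\frac\beta2T$ then excludes positive solutions for $\beta<0$.

*Existence.* Let $\beta>0$ in cases 1 and 2. By Gagliardo–Nirenberg, $J$ is coercive on $D$. By dilation, its infimum there is negative. Rearrangement and compactness give a symmetric minimizer.

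No symmetric minimizer has the form $(0,v)$. For $N=2$, this is because $J(0,v)\ge0$. For $N=1$ we would have $v\ne0$, and $\phi=e^{-\eta|x|}$ with $\eta$ and $s$ small would give
$$J(s\phi,v)-J(0,v)\le\frac{s^2}2\int\big(|\phi'|^2-\rho v^2\phi^2\big)<0.$$

By Lemma 1, every symmetric minimizer is a positive solution. Since rearrangement preserves masses, every minimizer on $D$ has the full masses, and $\inf_DJ=I$.

*Compactness for $N=1$.* Let $z_n$ be a minimizing sequence. Since $I<0$, it does not tend to zero uniformly. After translating and passing to a subsequence, $z_n\rightharpoonup z\ne0$. Put $r_n=z_n-z$. By the Brezis–Lieb lemma, the squared $L^2$ norms split and $J(z)+J(r_n)\to I$.

Define $y_n=\sqrt{(z^*)^2+(r_n^*)^2}$ componentwise. This sequence is bounded in $H$, and its $L^2$ norms tend to $b_1,b_2$. We have $K(y_n)\le K(z)+K(r_n)$ and $T(y_n)\ge T(z)+T(r_n)$. Expanding $Q(y_n)$ gives

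$$
I-o(1)\le J(y_n)\le J(z)+J(r_n)-\tfrac12\min\{\mu_1,\mu_2,\rho\}\int|z^*|^2|r_n^*|^2 .
$$

So the last integral tends to zero. Since $|z^*|>0$ near the origin and the $r_n^*$ are equicontinuous, $r_n^*(0)\to0$. This means $\|r_n\|_\infty\to0$, so $Q(r_n)$ and $T(r_n)$ tend to zero.

Hence $J(z)+\frac12K(r_n)\to I\le J(z)$. So $z$ is a minimizer and $K(r_n)\to0$. As $z$ has the full masses, $z_n\to z$ in $H$, and $z$ solves (P). ∎

## References

[1] X. Luo, J. Wei, X. Yang, M. Zhen, *Normalized solutions for Schrödinger system with quadratic and cubic interactions*, arXiv:2108.09461. All statements and numbering refer to the version of August 2021.

[2] N. Soave, *Normalized ground states for the NLS equation with combined nonlinearities*, J. Differential Equations 269 (2020).

[3] T. Bartsch, L. Jeanjean, N. Soave, *Normalized solutions for a system of coupled cubic Schrödinger equations on $\mathbb R^3$*, J. Math. Pures Appl. 106 (2016).

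[4] T. Bartsch, X. Zhong, W. Zou, *Normalized solutions for a coupled Schrödinger system*, Math. Ann. 380 (2021).

[5] L. Jeanjean, J. Zhang, X. Zhong, *Normalized ground states for a coupled Schrödinger system: mass super-critical case*, NoDEA 31 (2024).

[6] B. Bieganowski, J. Mederski, *Normalized ground states of the nonlinear Schrödinger equation with at least mass critical growth*, J. Funct. Anal. 280 (2021).

[7] J. Mederski, J. Schino, *Least energy solutions to a cooperative system of Schrödinger equations with prescribed $L^2$-bounds: at least $L^2$-critical growth*, Calc. Var. PDE 61 (2022).

[8] N. Ikoma, *Compactness of minimizing sequences in nonlinear Schrödinger systems under multiconstraint conditions*, Adv. Nonlinear Stud. 14 (2014).

[9] M. I. Weinstein, *Nonlinear Schrödinger equations and sharp interpolation estimates*, Comm. Math. Phys. 87 (1983).

[10] L. Jeanjean, S.-S. Lu, *A mass supercritical problem revisited*, Calc. Var. PDE 59 (2020).

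[11] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., AMS, 2001.

[12] H. Berestycki, P.-L. Lions, *Nonlinear scalar field equations, I*, Arch. Rational Mech. Anal. 82 (1983).

[13] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS, 1965.

[14] J. Busca, B. Sirakov, *Symmetry results for semilinear elliptic systems in the whole space*, J. Differential Equations 163 (2000).

[15] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).

[16] S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, *Spectra of linearized operators for NLS solitary waves*, SIAM J. Math. Anal. 39 (2007).

[17] L. Zhao, F. Zhao, J. Shi, *Higher dimensional solitary waves generated by second-harmonic generation in quadratic media*, Calc. Var. PDE 54 (2015).
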